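# Good reduction at 2 of hermitian orthogonal Shimura varieties of PEL type with arbitrary self-dual lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu proved that the normalized integral model at $2$ of a hermitian orthogonal Shimura variety of PEL type is smooth if the given self-dual lattice defines a reductive group scheme. We replace this hypothesis by a necessary and sufficient condition: each local lattice is even or has ramified discriminant. The new smooth cases have wildly ramified groups. When the condition fails, no finite base change produces good reduction. We also compute the dimension of the special fibre of Kottwitz's moduli scheme of type D at $2$, and we determine when this scheme is flat.

**MSC 2020:** 11E08, 11G18, 14G35, 14K10, 14L05.

**Key words:** Shimura varieties, integral models, $2$-divisible groups, unimodular lattices, good reduction.

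## 1. Introduction

Our goal is to find the exact range of validity of the Main Theorem of [18]. We first recall its setting.

Let $(W,\psi)$ be a symplectic space over $\mathbf Q$, and $L\subset W$ a lattice on which $\psi$ is perfect. Let $(G,\mathcal X)$ be a Shimura pair embedded in the Siegel pair of $(W,\psi)$. Write $\mathcal B$ for the commutant of $G$ in $\mathrm{End}(L\otimes\mathbf Z_{(2)})$ and $H_2$ for the stabilizer of $L\otimes\mathbf Z_2$ in $G(\mathbf Q_2)$. Fix a prime $v\mid 2$ of the reflex field $E$, with local ring $O_{(v)}$.

Let $\mathcal M$ be Mumford's moduli scheme over $\mathbf Z_{(2)}$ with all odd level structures. Then $\mathrm{Sh}(G,\mathcal X)/H_2$ is closed in $\mathcal M_E$. We denote by $\mathcal N^{\rm n}$ the normalization of its closure in $\mathcal M_{O_{(v)}}$.

Put $k=\overline{\mathbf F}_2$ and $B(k)=W(k)[\frac12]$. Let $C$ be a completed algebraic closure of $B(k)$. We fix an isomorphism $\mathbf C\simeq C$ inducing $v$, and put $\breve E=E\cdot B(k)$.

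**1.1. The PEL situations.** The axioms of [18] are:

- **(i)** $\mathcal B\otimes W(k)$ is a product of matrix algebras over $W(k)$;
- **(ii)** $\mathcal B[\frac12]$ is simple;
- **(iii)** $G$ is the identity component of the centralizer of $\mathcal B$ in $\mathbf{GSp}(W,\psi)$;
- **(iv)** the closure of $G$ in $\mathbf{GL}(L\otimes\mathbf Z_{(2)})$ is reductive;
- **(v)** $G^{\rm der}_{\mathbf C}\simeq\mathbf{SO}_{2n}^r$ with $n\ge2$.

Under these axioms $\mathcal N^{\rm n}$ is regular and formally smooth [18, Thm. 1.3]. At an odd prime the analogue of (iv) follows from the other axioms, but at $2$ it does not. **We assume all the axioms except (iv).**

The center $F$ of $\mathcal B[\frac12]$ is totally real of degree $r$ and unramified at $2$. Let $\kappa$ be its set of primes above $2$. For $j\in\kappa$ let $F_j$ be the completion, $O_j$ its ring of integers, and $f_j$ its degree. Put $d=rn(n-1)/2$.

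We have $\mathcal B\otimes\mathbf Z_2=\prod_j\mathrm{End}_{O_j}(U_j)$. The involution is adjoint to perfect alternating forms on the $U_j$, which we fix. Hence
$$L\otimes\mathbf Z_2=\bigoplus_{j\in\kappa}U_j\otimes_{O_j}\Lambda_j ,$$
where $\Lambda_j$ has rank $2n$ and carries a perfect symmetric form $b$. Its discriminant is $\Delta_j=(-1)^n\det b$. A lattice is *even* if all values $b(x,x)$ are divisible by $2$, and *odd* otherwise. We split $\kappa$ into three disjoint sets:

- $j\in\kappa_e$ if $\Lambda_j$ is even;
- $j\in\kappa_r$ if $F_j(\sqrt{\Delta_j})/F_j$ is ramified (then $\Lambda_j$ is odd);
- $j\in\kappa_u$ if $\Lambda_j$ is odd and $F_j(\sqrt{\Delta_j})/F_j$ is unramified or trivial.

Axiom (iv) is equivalent to $\kappa=\kappa_e$ (see Section 2).

Put $O_{\mathcal B}=\mathcal B\cap\mathrm{End}(L)$ and fix an odd $l\ge3$. Let $\mathcal P$ be the moduli scheme over $\mathbf Z_{(2)}$ of principally polarized abelian schemes $A$ with a compatible $O_{\mathcal B}$-action and an isomorphism $L/lL\simeq A[l]$. At geometric points, this isomorphism must lift to an $O_{\m B}$-linear symplectic similitude from $L\otimes\widehat{\mathbf Z}^{(2)}$ to the prime-to-$2$ Tate module. This is the moduli problem of [9, Sect. 5] in the case excluded there. The determinant condition is automatic, since each isotypic part of the Hodge filtration is its own orthogonal.

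The scheme $\mathcal P$ is finite and unramified over Mumford's scheme of level $l$. Its generic fibre is smooth of dimension $d$. We use the same definition for any *datum*, that is, an $O_{\mathcal B}$-lattice $L'$ with a compatible alternating form of odd discriminant. The polarizations then have odd degree, and we write $\mathcal P(L')$.

For a point $A$ of such a scheme, $A[2^\infty]=\prod_jU_j\otimes_{O_j}X_j$. Over $W(k)$ we have $\mathrm{Lie}(X_j)=\bigoplus_\tau\mathrm{Lie}_\tau$, where $\tau$ runs through the embeddings $O_j\to W(k)$. Summing over all $j$ and $\tau$, we put
$$\mathfrak t(A)=\bigoplus_\tau\wedge^2\mathrm{Lie}_\tau .$$

In characteristic $0$, let $\Lambda_j(A)$ be the Tate module of $X_j$. For a unimodular lattice $P$, let $P_-$ be its largest even sublattice and $P_+$ the dual of $P_-$. Applied to all $\Lambda_j(A)$, these operations give isogenies $A_-\to A\to A_+$.

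An *even neighbour* of an odd $P$ is an even unimodular lattice containing $P_-$. Suppose that $A$ and $Y$ have odd lattices at the same primes. A *gluing* of $A$ and $Y$ is a choice of an even neighbour of $\Lambda_j(A)\perp\Lambda_j(Y)$ at each of these primes. It defines an abelian variety $A'$ isogenous to $A\times Y$, all of whose lattices are even, and a homomorphism $u:Y_-\to A'$.

**1.2. Basic Theorem.** *Let $K/B(k)$ be finite, with ring of integers $O$, and let $Y\in\mathcal P(L_Y)(O)$ for some datum $L_Y$. Let $Z_0$ be a connected component of $\mathcal P_K$ on which the universal $A$ has odd lattices at the same primes as $Y$. Let $Z$ be a connected component of the finite étale $Z_0$-scheme of gluings of $A$ and $Y$. Then $Z$ is the generic fibre of a smooth, separated $O$-scheme $\mathcal S$ of finite type such that:*

- **(i)** *$A$, $A_-$ and $A'$ extend to abelian schemes over $\mathcal S$, the moduli morphism defined by $A'$ is quasi-finite, and $\mathrm{Ker}(A_-\to A)\simeq\mathrm{Ker}(Y_-\to Y)_{\mathcal S}$;*
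- **(ii)** *the Kodaira–Spencer map of $Z$ extends to an isomorphism $T_{\mathcal S/O}\simeq\mathfrak t(A_-)$;*
- **(iii)** *for a normal, flat, noetherian $O$-scheme $\mathcal U$, a morphism $\mathcal U_K\to Z$ extends to $\mathcal U\to\mathcal S$ if $A'$ extends to an abelian scheme over $\mathcal U$ and $u$ extends to a closed embedding.*

Let $Z$ be a geometric connected component of $\mathrm{Sh}(G,\mathcal X)/H_2$ at level $l$, defined over a finite extension $K$ of $\breve E$. A *good model* of $Z$ is a smooth, separated model $\mathcal T$ of finite type over $O$ with the following property. For every discrete valuation ring $V$ faithfully flat over $O$, a point of $Z(V[\frac12])$ extends to $\mathcal T(V)$ exactly when its abelian variety has good reduction.

**1.3. Main Theorem.** *The following three conditions are equivalent:*

- **(a)** *each $\Lambda_j$ is even or has ramified discriminant, i.e. $\kappa_u=\emptyset$;*
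- **(b)** *the $O_{(v)}$-scheme $\mathcal N^{\rm n}$ is regular and formally smooth;*
- **(c)** *at some odd level $l\ge3$, some geometric connected component has a good model over some finite extension of $\breve E$.*

An integral canonical model in the sense of [16, Def. 3.2.3 6)] gives good models at small levels, and $\mathcal N^{\rm n}$ is such a model when it is formally smooth. So $\mathrm{Sh}(G,\mathcal X)/H_2$ has an integral canonical model if and only if (a) holds.

For example, take $F=\mathbf Q$ and the form $x_1^2+\cdots+x_{2n}^2$ on $\mathbf Z_2^{2n}$. By weak approximation it occurs for every definite quaternion algebra split at $2$. Axiom (iv) fails for all $n$, and $\mathcal N^{\rm n}$ is formally smooth exactly when $n$ is odd.

The scheme $\mathcal P$ contains components with both even and odd lattices, and it obeys a different criterion.

**1.4. Theorem.** *We have*
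$$\dim\mathcal P_k=d+\sum_{j\in\kappa\setminus\kappa_r}\lfloor f_j/2\rfloor .$$
*The scheme $\mathcal P$ is flat over $\mathbf Z_{(2)}$ if and only if $f_j=1$ for all $j\notin\kappa_r$. In that case it is a relative local complete intersection.*

In particular, if $F=\mathbf Q$, then every point of $\mathcal P(k)$ lifts to characteristic $0$.

**1.5. Previous works.** The theorem of [17] and [18] was extended to all Shimura varieties of abelian type at hyperspecial level in [7]; see also [13]. These works assume reductivity, and we use the reductive case as an input.

For odd $p$, the local structure at parahoric level is given in [8], and moduli schemes of type D are studied in [20]. Smooth reduction for ramified even orthogonal groups was found for odd $p$ in [4], where it is called exotic. The case $\kappa_r\ne\emptyset$ of (a) $\Rightarrow$ (b) is its wild counterpart. At $p=2$, [19] treats some parahoric levels of unramified groups and of ramified unitary groups. The models of [14] exist at all quasi-parahoric levels, but their construction gives no new local model diagrams.

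The Basic Theorem combines the idea of relative PEL embeddings from [18] with Kneser's neighbours. It also borrows from [12] the idea of realizing a model as a special cycle on a smooth one. The computation in Proposition 4.3 develops that of [17, Lem. 2.2.3]. We do not determine the singularities of $\mathcal N^{\rm n}$ when $\kappa_u\neq\emptyset$.

Section 2 collects tools, and Section 3 proves the Basic Theorem. Section 4 contains the crystalline arguments. Sections 5 and 6 prove Theorems 1.3 and 1.4.

## 2. Lattices and moduli schemes

Let $\mathfrak o$ be $O_j$ or the Witt ring of an algebraically closed field of characteristic $2$. Unimodular $\mathfrak o$-lattices will have even rank.

A unit of $\mathfrak o$ defines a ramified quadratic extension exactly when it is not a square modulo $4$. Two squares congruent modulo $2$ are congruent modulo $4$. An even unimodular lattice is an orthogonal sum of binary lattices with discriminants $1-4a$, so its discriminant is a square modulo $4$.

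For unimodular $P$, the map $x\mapsto b(x,x)$ is additive modulo $2$. So there is $c\in P$, unique modulo $2P$, with $b(x,x)\equiv b(c,x)^2 \pmod 2$. If $P$ is odd, then $c\notin2P$, the sublattice $P_-$ has colength $1$, and $P_+=P+\mathfrak o\frac c2$.

If $\kappa=\kappa_e$, the quadratic forms $b(x,x)/2$ are non-degenerate, so axiom (iv) holds. Conversely, under (iv) the reductions of the standard representations are minuscule, hence irreducible. The line spanned by a nonzero $c$ would be invariant, so $\kappa=\kappa_e$.

**2.1. Lemma.** *Let $P$ be odd and unimodular, with discriminant $\Delta$.*

- **(a)** *We have $2P_+\subset P_-$, and $P=P_1\perp P_2$ with $P_1$ binary and $P_2$ even.*
- **(b)** *Suppose $\Delta$ is a square modulo $4$. Then $b(x,x)$ is integral on $P_+$, and its reduction is a non-degenerate quadratic form on the plane $P_+/P_-$. If $P$ is binary, then $P_+$ is an invertible module over an étale quadratic algebra $\mathfrak o'$, we have $P_-=2P_+$, and $(P/P_-)\otimes\mathfrak o'\simeq P_+/P_-$.*
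- **(c)** *Suppose $P$ is binary and $\Delta$ is not a square modulo $4$. Then $P$ is a module over the maximal order $\mathfrak o'=\mathfrak o[\sqrt\Delta]$, and $P_+=\pi^{-1}P$ for a uniformizer $\pi$ of $\mathfrak o'$.*
- **(d)** *If $P$ has rank at least $4$, it has an orthogonal summand as in (c).*

*In (b) and (c), $\mathfrak o'[\frac12]$ is generated by the skew-adjoint endomorphisms.*

*Proof:* The orthogonal of $c$ in $P/2P$ is alternating of odd dimension. It therefore has a radical, which must be spanned by $c$. Thus $c\in P_-$. Choose $e$ with $b(e,e)$ a unit. Then $P_1=\langle e,c\rangle$ is unimodular with even orthogonal complement. This proves (a).

The discriminant of $P_1$ is $b(e,c)^2-b(e,e)b(c,c)$. So the hypothesis of (b) means $b(c,c)\in4\mathfrak o$, which gives the integrality. The polar form $2b$ is perfect on $P_+/P_-$ by duality. In the binary case $(P_+,2b)$ is even unimodular, and we take $\mathfrak o'$ to be its even Clifford algebra. The anisotropic vector $e$ generates $P_+/2P_+$ over $\mathfrak o'$.

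Let $e_1,e_2$ be an orthogonal basis of $P_1$, with $a_i=b(e_i,e_i)$. The endomorphism $J$ given by $e_1\mapsto a_1e_2$ and $e_2\mapsto-a_2e_1$ is skew-adjoint, with square $-a_1a_2$. In case (c), choose $s$ with $s^2\equiv-a_1a_2\pmod 2$. Then $\pi=J-s$ satisfies an Eisenstein equation. As $\pi P$ is even, it equals $P_-$, and (c) follows by duality.

For (d), take $P_1$ if it is as in (c). Otherwise take $\langle e_1,e_2+w\rangle$, where $w\in P_2$ and $b(w,w)/2$ is a unit. $\square$

**2.2. Lemma.** *Let $R$ be odd and unimodular.*

- **(a)** *It has at most two even neighbours. Each is stable under every element of $\mathbf{SO}(R)$ of trivial spinor norm.*
- **(b)** *Let $R=P\perp Q$ with $P$ and $Q$ odd, and let $R'$ be an even neighbour. Then $R'\cap P[\frac12]=P_-$, $R'\cap Q[\frac12]=Q_-$, and $R'+P=R'+Q$.*
- **(c)** *If $R=(P,b)\perp(P,3b)$, then $\{(x,x+y):x\in P_+,\ y\in P_-\}$ is an even neighbour.*

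*Proof:* An even neighbour is generated over $R_-$ by a vector $\frac c2+te$, with $e$ as above. Evenness is a quadratic equation for $t$ modulo $2$, so there are at most two.

Isometries of an even unimodular lattice have unit spinor norm for the form $b(x,x)/2$. The reflection $s_e$ preserves $R$ and has spinor norm of odd valuation. It therefore interchanges the even neighbours. If $\gamma$ also interchanges them, then $s_e\gamma$ has unit spinor norm, so $\gamma$ has non-trivial spinor norm. This proves (a).

In (b), $R'$ lies in $R+\mathfrak o(c_P+c_Q)/2$, which meets $Q[\frac12]$ in $Q$. Evenness gives $R'\cap Q[\frac12]=Q_-$, and likewise for $P$. The last identity follows from $R_-+P=R=R_-+Q$.

The lattice in (c) contains $R_-$ and has the same volume as $R$. It is even because $4b(x,x)\in2\mathfrak o$ for $x\in P_+$. $\square$

**2.3. The even case.** Let $\mathcal N^{\rm n}_l$ be the normalization of the closure of the image of $\mathrm{Sh}(G,\mathcal X)/H_2$ in $\mathcal P_{O_{(v)}}$. Raising the odd level is finite étale, and $\mathcal N^{\rm n}=\varprojlim\mathcal N^{\rm n}_l$. So condition 1.3 (b) means that one, hence every, $\mathcal N^{\rm n}_l$ is smooth.

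Over a $W(k)$-scheme, the de Rham homology of $X_j$ is a sum of bundles $H_\tau$ with symmetric forms $b$. We have $\mathrm{Lie}_\tau=H_\tau/\mathrm{Fil}_\tau$. For a polarization of odd degree, $\mathrm{Lie}_\tau$ is dual to $\mathrm{Fil}_\tau$, so $\mathfrak t(A)$ consists of families of alternating forms on the $\mathrm{Fil}_\tau$.

The Kodaira–Spencer map sends a tangent vector $\partial$ to the forms
$$\alpha_\tau(x,y)=b(\nabla_\partial x,y),\qquad x,y\in\mathrm{Fil}_\tau .$$
It is injective on the tangent spaces of the fibres of $\mathcal P$. In characteristic $0$ it is an isomorphism onto $\mathfrak t(A)$.

We use the following form of [18, Thm. 1.3, Subsect. 5.4, proof of Cor. 5.5]; see also [7].

> Let $\mathcal N'$ be the normalization of the closure of a connected component of $\mathcal P(L')_{B(k)}$ on which all lattices are even, of rank at least $4$. Then $\mathcal N'$ is smooth over $W(k)$ and unramified over $\mathcal P(L')_{W(k)}$. The Dieudonné modules of the $X_j$ at its $k$-points are even.

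The lattice at odd primes plays no role in this statement. The forms $\alpha_\tau$ on $\mathcal N'$ are antisymmetric, hence alternating by flatness. Comparing ranks gives
$$T_{\mathcal N'/W(k)}\simeq\mathfrak t(A').\tag{1}$$

**2.4. Lemma.** *Let $Z=\Gamma\backslash\mathcal X^+$ be a connected component of $\mathcal P_{\mathbf C}$.*

- **(a)** *After replacing $l$ by an odd multiple, all elements of $\Gamma$ have trivial spinor norm. Then every scheme of gluings is a trivial cover of $Z$, and the local systems $\Lambda_j(A)_+/\Lambda_j(A)_-$ are constant.*
- **(b)** *Choose a binary orthogonal summand of each $\Lambda_j(A)$ at one point of $Z$. Then $Z$ has a CM point which, up to an isogeny of odd degree, is a product $A_1\times A_2$ with the following lattices: those of $A_1$ are isometric to the chosen summands, and those of $A_2$ to their complements.*

*Proof:* The real isometry group $\mathbf{SO}^*(2n)^r$ is connected, so $\Gamma$ lies in a form of $\mathbf{SO}_{2n}$ over $F$. As $\Gamma$ is finitely generated, its image in $F^\times/F^{\times2}$ is finite. Each non-trivial class in this image is a non-square at some odd place. By continuity of the local spinor norm, raising the level at that place removes the class. The rest of (a) follows from Lemma 2.2 (a) and (c).

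By Morita equivalence, the rational homology is a skew-hermitian space of rank $n$ over a totally definite quaternion algebra. Weak approximation gives a rank one subspace $2$-adically close to the chosen summands. Complete it to an orthogonal decomposition into rank one subspaces. Each of these has a compatible positive complex structure, of CM type because its isometry group is a torus up to finite index. The sum of these complex structures lies in $\mathcal X^+$ and gives the point in (b). $\square$

## 3. Proof of the Basic Theorem

**3.1. The relative PEL embedding.** Let $L'$ be the homology of $A'$ at a complex point of $Z$. Then $A'$ defines a morphism $Z\to\mathcal N'_K$, with $\mathcal N'$ as in Subsection 2.3. The scheme of $O_{\mathcal B}$-linear homomorphisms from $Y_-$ to the universal abelian scheme over $\mathcal N'_O$ is a disjoint union of finite unramified $\mathcal N'_O$-schemes. Let $\mathcal H$ be its open subscheme of closed embeddings. By Lemma 2.2 (b), $u$ defines a morphism $Z\to\mathcal H_K$.

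Let $u^*:A'\to Y_+$ be the projection; on $2$-divisible groups it is dual to $u$. Lemma 2.2 (b) also gives
$$A_-=\mathrm{Ker}(u^*),\qquad A=A_-/u\bigl(\mathrm{Ker}(Y_-\to Y)\bigr).\tag{2}$$
So $(A',u)$ determines both $A$ and the gluing, and $Z\to\mathcal H_K$ is injective on geometric points. It is proper by the valuative criterion, since $A$ has good reduction whenever $A'$ does.

**3.2. Tangent spaces.** Let $2m$ be the rank of the lattices of $Y$. On $\mathcal H$, the image $u(\mathrm{Fil}_\tau(Y_-))$ is a subbundle of rank $m$ of $\mathrm{Fil}_\tau(A')$. Its annihilator $N_\tau\subset\mathrm{Lie}_\tau(A')$ is a subbundle of rank $n$.

As $Y_-$ is constant, the forms $\alpha_\tau$ of a relative tangent vector of $\mathcal H$ have $u(\mathrm{Fil}_\tau(Y_-))$ in their radical. By (1), each tangent space of a fibre of $\mathcal H$ embeds into the corresponding fibre of $\bigoplus_\tau\wedge^2N_\tau$. This bundle has rank $d$.

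It follows that $\mathcal H_K$ is smooth along the image of $Z$, and that $Z$ maps isomorphically onto a connected component of $\mathcal H_K$. Let $\mathcal S$ be its closure in $\mathcal H$. It is flat of relative dimension $d$, and its fibres have tangent spaces of dimension at most $d$. So $\mathcal S$ is smooth, and
$$T_{\mathcal S/O}\simeq\bigoplus_\tau\wedge^2N_\tau .$$

**3.3. End of the proof.** As $\mathcal S$ is normal, $u^*$ extends to it. On each geometric fibre, $u^*$ is surjective on all Tate modules and, in characteristic $2$, on the Dieudonné module, because $u$ is a closed embedding. Its kernel is therefore an abelian scheme. Formulas (2) now extend $A_-$ and $A$ to $\mathcal S$, which proves (i).

By duality, $N_\tau=\mathrm{Lie}_\tau(A_-)$, which proves (ii).

In (iii), the abelian scheme $A'$ defines a morphism $\mathcal U\to\mathcal P(L')$. It lifts to $\mathcal N'$ by normality, and then to $\mathcal H$ by means of $u$. By flatness it factors through $\mathcal S$. $\square$

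## 4. Crystalline properties

At a geometric point of characteristic $2$, let $\bigoplus_\tau M_\tau$ be the covariant Dieudonné module of $\prod_jX_j$. Let $\sigma$ be the Witt vector Frobenius and put $\tau^+=\sigma\circ\tau$. The Frobenius $\phi$ maps $M_\tau$ to $M_{\tau^+}$ and satisfies $b(\phi x,\phi y)=2\sigma(b(x,y))$. We write $\vartheta=2\phi^{-1}$.

**4.1. Lemma.** *At every point of $\mathcal P(k)$, and for every $\tau$ above $j$, the discriminant of $M_\tau$ is $\tau(\Delta_j)$ modulo squares. So $M_\tau$ is odd if $j\in\kappa_r$, and has square discriminant otherwise. The same holds for every datum.*

*Proof:* The abelian variety $A$ is defined over a finite field. Fix an odd prime $\ell$. A power of the Frobenius of $A$, divided by a scalar, lies in a maximal torus of the $\ell$-adic isometry group. The Lie algebra of this torus contains invertible skew-adjoint endomorphisms. By Tate's theorem they lie in $\mathrm{End}_{\mathcal B}(A)\otimes\mathbf Q_\ell$. Invertibility is a Zariski open condition, so there is an invertible skew-adjoint $J\in\mathrm{End}_{\mathcal B}(A)\otimes\mathbf Q$.

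For $a\in F$, the traces of the $aJ^i$ are rational and are the same in all realizations. So on the quadratic spaces obtained by Morita equivalence, $\ell$-adic or crystalline, $J$ has one characteristic polynomial in $F[T]$. Let $\delta$ be its constant term. The form $b(Jx,y)$ is alternating and non-degenerate, so each of these spaces has determinant $\delta$ modulo squares.

An invertible skew-adjoint element of $\mathrm{End}_{\mathcal B}(W)$ gives in the same way a $\delta_0\in F^\times$ representing the local determinants of $W$. The level structure shows that $\delta/\delta_0$ is a square at almost all places. Hence it is a square in $F$. $\square$

**4.2. Proposition.** *In the Basic Theorem, let $Z_0$ come from $\mathrm{Sh}(G,\mathcal X)$. Consider a point of $Z$ over a finite extension of $K$ with good reduction, and let $j\in\kappa_r$. For $\tau$ above $j$, the lattice $M_\tau(A')$ is an even neighbour of $M_\tau(A)\perp M_\tau(Y)$. The $j$-part of $u$ extends to a closed embedding of $2$-divisible groups.*

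*Proof:* As a gluing exists, $\Lambda_j(Y)$ also has ramified discriminant. By Lemma 4.1, all $M_\tau(A)$ and $M_\tau(Y)$ with $\tau$ above $j$ are odd.

Let $\bigoplus_\tau M''_\tau$ be the Dieudonné module attached to the lattice $(\Lambda_j(A)\perp\Lambda_j(Y))_-$. It is contained in the Dieudonné module of $A'$, so it is even. Its total colength in $\bigoplus_{\tau\mid j}(M_\tau(A)\perp M_\tau(Y))$ is $f_j$. Each of the $f_j$ summands contributes at least $1$, hence exactly $1$. Thus
$$M''_\tau=(M_\tau(A)\perp M_\tau(Y))_- .$$
The same argument gives $M_\tau(Y_-)=M_\tau(Y)_-$. By Lemma 2.2 (b), this is a direct summand of $M_\tau(A')$. $\square$

For a set $\Sigma$ of embeddings, let $\varepsilon(\Sigma)$ be the number of $\tau\notin\Sigma$ with $\tau^+\in\Sigma$.

**4.3. Proposition.** *The locally closed locus of $\mathcal P_k$ where $M_\tau$ is odd exactly for $\tau\in\Sigma$ has dimension at most $d+\varepsilon(\Sigma)$.*

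*Proof:* Let $T$ be a small smooth affine subvariety of this locus. Evaluate the Dieudonné crystal on a smooth formal lift of $T$ with a Frobenius lift $\sigma$.

Choose a basis $e_1,\dots,e_n,e'_1,\dots,e'_n$ of the $\tau$-part such that the $e_i$ lift a basis of $\mathrm{Fil}_\tau$. The elements $y_i=\phi(e_i)/2$ and $y'_i=\phi(e'_i)$ form a basis of the $\tau^+$-part. Write $b(e_i,e_i)=2g_i$. Modulo $2$ we get
$$\alpha_\tau(e_i,e_i)=\partial g_i,\qquad b(y_i,y_i)=g_i^2,\qquad b(y'_i,y'_h)=0 .$$
Define a linear form $\lambda$ on $H_{\tau^+}$ by $\lambda(y_i)=g_i$ and $\lambda(y'_i)=0$. Then $b(x,x)=\lambda(x)^2$.

Write $\lambda=b(c,\cdot)$. As $T$ is reduced, $\lambda$ kills every isotropic subbundle. So $c$ lies both in $\mathrm{Fil}_{\tau^+}$ and in the span of the $y'_i$.

Since $\phi$ is horizontal and $d\sigma$ is divisible by $2$, modulo $2$ we have $\nabla y'_i=0$, and $\nabla_\partial y_i$ lies in the span of the $y'_h$. Hence $\nabla_\partial\lambda$ kills the $y'_i$ and sends $y_i$ to $\partial g_i$. Differentiating $\lambda(x)=0$ for $x\in\mathrm{Fil}_{\tau^+}$ gives
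$$\alpha_{\tau^+}(x,c)=(\nabla_\partial\lambda)(x).$$

The forms $\alpha_\tau$ are symmetric. Call $x\mapsto\alpha_\tau(x,x)$ the diagonal of $\alpha_\tau$; the possible diagonals form a space of dimension $n$. Write $c_\tau$ for the vector $c$ in $H_\tau$, which is nonzero exactly for $\tau\in\Sigma$. We have shown:

1. If $\tau^+\notin\Sigma$, then the diagonal of $\alpha_\tau$ vanishes.
2. If $\tau\in\Sigma$, then $\alpha_\tau(c_\tau,c_\tau)=0$.
3. If all diagonals vanish, then $c_\tau$ lies in the radical of $\alpha_\tau$ for every $\tau$.

Consider the linear map sending a tangent vector of $T$ at a closed point to its family of diagonals. By 3, its kernel has dimension at most $d-(n-1)|\Sigma|$. By 1 and 2, its image has dimension at most $(n-1)|\Sigma|+\varepsilon(\Sigma)$. Adding the two bounds gives the result. $\square$

## 5. Proof of the Main Theorem

The implication (b) $\Rightarrow$ (c) holds because $\mathcal N^{\rm n}_l$ is finite over Mumford's scheme.

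For the other two implications we may take $l$ as in Lemma 2.4 (a). For (b) this follows from Subsection 2.3. For (c), the normalization of a good model at a higher odd level is étale in codimension $1$, since $A$ has good reduction there. It is étale by purity, and so it is again a good model.

**5.1. Lemma.** *Assume $\kappa_u=\emptyset$, and let $Z_0$ be a connected component of $\mathcal N^{\rm n}_{l,\breve E}$. There are a datum $L_Y$ and a point $Y\in\mathcal P(L_Y)(O_{\breve E})$ whose scheme of gluings over $Z_0$ is non-empty.*

*Proof:* Fix a complex point of $Z_0$. For $j\in\kappa_r$, decompose its lattice as in Lemma 2.1 (a) and put $Q_j=(P_1,3b)$. For $j\in\kappa_e$, let $Q_j$ be a hyperbolic plane.

The compatible alternating forms on a simple $\mathcal B[\frac12]$-module form a $\mathbf Q$-vector space. Its $\mathbf Q_2$-points are the families of binary symmetric forms over the $F_j$. So weak approximation gives a datum $L_Y$ with lattices $Q_j$. It defines a complex point $Y$ with complex multiplication by a quadratic extension $F_Y$ of $F$. Gluings exist by Lemma 2.2 (c).

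For each $\tau$, the conjugacy class of the Hodge cocharacter of $G$ selects one of the two families of maximal isotropic subspaces of $\Lambda_j\otimes_\tau C$. Both the class and $\tau$ are defined over $\breve E$, so $\tau(\Delta_j)$ is a square in $\breve E$. Even lattices have square discriminant over $B(k)$. Hence every embedding $F_Y\to C$ lands in $\breve E$, and so does the reflex field of $Y$.

By the main theorem of complex multiplication, the Galois group of $\breve E$ acts on the moduli point of $Y$ through reflex norms of $2$-adic units. These lie in $(O_{F_Y}\otimes\mathbf Z_2)^\times$, which stabilizes the $Q_j$ by Lemma 2.1 (c). So $Y$, with its level structure, is defined over $\breve E$. It has potentially good reduction, and therefore good reduction because $l\ge3$. $\square$

**5.2. Proof that (a) implies (b).** Take $Z_0$ and $Y$ as in Lemma 5.1, and apply the Basic Theorem with $K=\breve E$. Let $\mathcal Z_0$ be the closure of $Z_0$ in $\mathcal N^{\rm n}_{l,O}$. We may assume that its special fibre is non-empty. The abelian scheme $A$ defines a morphism $\Xi:\mathcal S\to\mathcal Z_0$.

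Each $k$-point of $\mathcal Z_0$ is the specialization of a point of $Z_0$ with good reduction, and this point lifts to $Z$ over a finite extension. There $u$ extends to a closed embedding: this is clear at odd primes and at $\kappa_e$, and at $\kappa_r$ it is Proposition 4.2. By 1.2 (iii), $\Xi$ is surjective.

By Proposition 4.2 and Lemma 2.2 (a), only finitely many $A'$ occur above a given $k$-point of $\mathcal Z_0$. By 1.2 (i), $\Xi$ is quasi-finite.

The smooth scheme $\mathcal S$ has an $O$-point, so $Z$ is geometrically connected. Lemma 2.4 (a) then shows that $Z\to Z_0$ is an isomorphism. By Zariski's Main Theorem, $\Xi$ is an isomorphism. Thus $\mathcal N^{\rm n}_l$ is smooth. $\square$

For the converse we need a rigidity statement.

**5.3. Lemma.** *Let $V$ be a discrete valuation ring over $O$ with the same uniformizer $\varpi$. Let $A\in\mathcal P(V)$, and suppose that $\Lambda=\Lambda_j(A)$ is as in Lemma 2.1 (b). Suppose also that $\mathcal K=\mathrm{Ker}(X_{j,-}\to X_{j,+})$ has constant generic fibre. Then $\mathcal K$, as a model of this constant group, is defined over $O$.*

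*Proof:* Let $\mathfrak k$ be the even Clifford algebra of the quadratic plane $\Lambda_+/\Lambda_-$. It is an étale quadratic $O_j/2$-algebra over which the plane is free of rank one. We first show that its action extends to $\mathcal K$. By faithful flatness, we may assume for this that $V$ is complete with perfect residue field $k'$.

We use the classification of $2$-divisible groups and finite flat $2$-group schemes by Breuil–Kisin modules over $\mathfrak S=W(k')[[t]]$ ([6], [11]). It is an exact equivalence compatible with duality. After a faithfully flat extension of the localization $\mathfrak S_{(2)}$, it recovers the Tate modules with their pairings, up to a twist.

Let $\mathfrak M_\pm$ be the modules of $X_{j,\pm}$. They are dual to each other, and $\mathfrak M_+/\mathfrak M_-$ is projective of rank two over $O_j\otimes k'[[t]]$. The function $b(x,x)$ is integral on $\mathfrak M_+$ and divisible by $2$ on $\mathfrak M_-$, since both facts can be checked at the prime $(2)$. It thus defines a quadratic form on $\mathfrak M_+/\mathfrak M_-$, which is non-degenerate by duality.

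The even Clifford algebra of this form is finite étale over $k'[[t]]$, hence normal. It contains $\mathfrak k$ after inverting $t$, so it contains $\mathfrak k$. Therefore $\mathfrak k$ acts on $\mathcal K$.

We return to the original $V$. Now $\mathcal K$ is a product of one or two rank one vector space schemes over finite fields. By [15, Thm. 1.4.1], the algebra of each factor is generated by its eigenspaces for the fundamental characters $\chi_i$, and these have rank one. As a module of functions on the constant generic fibre, each eigenspace is $V\varpi^{m_i}\chi_i$ for an integer $m_i$. So the algebra is defined over $O$. $\square$

**5.4. Proof that (c) implies (a).** Let $\mathcal T$ be a good model of $Z$. We may enlarge $K$ freely. In particular, we assume that all $\Lambda_j(A)_+/\Lambda_j(A)_-$ are constant on $Z$.

Let $y\in Z(K)$ have good reduction. Take $Y=A_y$ with its polarization multiplied by $3$, and take at $y$ the gluing of Lemma 2.2 (c). By Lemma 2.4 (a), this gluing extends over $Z$. The Basic Theorem gives a smooth model $\mathcal S_y$ of $Z$. At $y$ we have $A'\simeq Y_+\times Y_-$, and $u$ is the inclusion of the second factor. So $y$ extends to $\mathcal S_y$, whose special fibre is therefore non-empty.

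We will show that $\mathcal T$ forces all these models to have the same generic point in characteristic $2$.

*Step 1. The scheme $\mathcal T_k$ is connected.* For a Shimura variety of Hodge type, with its model normalized over Mumford's scheme, the $\ell$-adic cohomology of the geometric generic fibre equals that of the nearby cycles [10, Cor. 4.6]. In degree $0$, this shows that the normalization $\mathcal Z$ of $\mathcal P_O$ in $Z$ has connected special fibre.

The closure of the diagonal of $Z$ in $\mathcal T\times_O\mathcal Z$ is proper over both factors, by the valuative criterion. Its fibres over the normal scheme $\mathcal Z$ are connected. So its special fibre is connected, and it surjects onto $\mathcal T_k$.

As $\mathcal T_k$ is smooth, it is irreducible. Let $\eta$ be its generic point.

*Step 2. Some $\mathcal S_y$ receives a morphism from a neighbourhood of $\eta$ extending the identity of $Z$.* Choose a neighbourhood $\mathcal U$ of $\eta$ over which $A$ and $A_\pm$ extend. By Lemma 5.3, we may assume that the groups $\mathcal K_j=\mathrm{Ker}(X_{j,-}\to X_{j,+})$ with $j\in\kappa_u$ are pulled back from $O$. Choose $y\in\mathcal U(O)$ and form $Y$ and $A'$ as above. Shrink $\mathcal U$ around $\eta$ so that $A'$ extends.

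For $j\in\kappa_u$, the $j$-part of $A'$ is the quotient of the $j$-part of $A_-\times Y_-$ by the graph of an isomorphism $\mathcal K_j\simeq\mathcal K_{j,y}\times_O\mathcal U$. So the $j$-part of $u$ is a closed embedding. For $j\in\kappa_r$ the same holds by Proposition 4.2, applied to the $O$-points of $\mathcal U$. For $j\in\kappa_e$ it is clear. Now apply 1.2 (iii).

*Step 3. For every $y$, each generic point $\xi$ of $\mathcal S_{y,k}$ defines the same valuation as $\eta$.* Let $\mathcal Z_-$ be the normalization in $Z$ of the moduli scheme of polarized abelian schemes that classifies $A_-$. Put $\mathcal L=\det\mathfrak t(A_-)^\vee$ on $\mathcal Z_-$. A positive power of $\mathcal L$ is a positive power of the Hodge line bundle of $A_-$. By Moret-Bailly's theorem [2, Ch. V, Prop. 2.1], some $\mathcal L^m$ with $m>0$ is generated by global sections.

Through the Kodaira–Spencer map, these sections are $m$-canonical forms on $Z$. By 1.2 (ii), they extend to every $\mathcal S_y$ and generate its $m$-canonical sheaf. By Step 2 they are regular at $\eta$. By Step 1 and normality they are regular on all of $\mathcal T$.

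As $\mathcal T$ is a good model, the birational map $\mathcal S_y\dashrightarrow\mathcal T$ is defined at $\xi$. Some regular $m$-canonical form on $\mathcal T$ pulls back to a generator at $\xi$. Hence the map is étale at $\xi$, and $\xi$ maps to $\eta$.

*Step 4. Two CM points give a contradiction.* Suppose $j\in\kappa_u$. We use the degree of finite flat group schemes, normalized by $\deg\mu_2=1$. A homomorphism that is generically an isomorphism does not decrease the degree, and preserves it only if it is an isomorphism. The degrees of a group and of its Cartier dual add up to its height [3, Sect. 3].

At a point with good reduction, put $\mathcal C=\mathrm{Ker}(X_{j,-}\to X_j)$. By 1.2 (i), $\deg\mathcal C$ has the same value at $y$ and at $\xi$. By Step 3, it is the same at all $y$. We now construct two points with different values, enlarging $K$ so that both are rational and have good reduction.

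Let $y_1$ be given by Lemma 2.4 (b) for a decomposition at $j$ as in Lemma 2.1 (a). Let $X$ be the $2$-divisible group of the binary summand. By Lemma 2.1 (b), the map
$$\mathcal C\otimes_{O_j}\mathfrak o'\longrightarrow X_-[2]$$
is generically an isomorphism. In the special fibre, each $\tau$-part of the Lie algebra has even dimension on the left and dimension $1$ on the right. So the map is not an isomorphism. As $\deg X_-[2]=f_j$, we get $\deg\mathcal C<f_j/2$.

Let $y_2$ be given by Lemma 2.4 (b) for a summand at $j$ as in Lemma 2.1 (d). Again let $X$ be its $2$-divisible group. The projection to $X$ defines a map
$$\mathcal C^\vee=\mathrm{Ker}(X_j\to X_{j,+})\longrightarrow X[\pi].$$
It is generically an isomorphism by Lemma 2.1 (c). As $\deg X[\pi]=f_j/2$, we get $\deg\mathcal C\ge f_j/2$.

This contradiction shows that $\kappa_u=\emptyset$, and completes the proof of the Main Theorem. $\square$

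## 6. Proof of Theorem 1.4

By Serre–Tate theory, the completed local ring of $\mathcal P_{W(k)}$ at a $k$-point is the completed tensor product of rings $D_j$. Here $D_j$ classifies the deformations of $X_j$ with its $O_j$-action and its self-duality. Put $d_j=f_jn(n-1)/2$.

**6.1. Lemma.** *The ring $D_j$ is the quotient of a power series ring in $f_jn^2$ variables over $W(k)$ by $f_jn(n+1)/2$ elements. In particular, $\dim D_j/2D_j\ge d_j$. If all $M_\tau$ above $j$ are even, then the locus in $\mathrm{Spec}\,D_j/2D_j$ where they stay even has dimension at least $d_j$.*

*Proof:* The deformation ring of $X_j$ with its $O_j$-action is formally smooth in $f_jn^2$ variables. Cartier duality, together with the self-duality of $X_j$, defines an involution $\theta$ of this ring. Its fixed scheme is $\mathrm{Spf}\,D_j$.

On the tangent space modulo $2$, $\theta$ transposes the forms $\alpha_\tau$. So we can choose coordinates $x_i,\theta x_i$ for $1\le i\le d_j$, and $z_h$ for $1\le h\le f_jn$. The fixed scheme is cut out by the $\theta x_i-x_i$ and the $\theta z_h-z_h$. This proves the first two assertions.

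In the even case, $\mathrm{Fil}_\tau=\vartheta M_{\tau^+}/2M_\tau$ is totally isotropic for $b(x,x)/2$. Hence $M_\tau=F^1_\tau\oplus F^0_\tau$ with totally isotropic summands, the first lifting $\mathrm{Fil}_\tau$. The isometries in $\prod_\tau(1+\mathrm{Hom}(F^1_\tau,F^0_\tau))$ form a vector group of dimension $d_j$. Let $R=W(k)[[t_1,\dots,t_{d_j}]]$ be its completion at the identity, with $\sigma(t_i)=t_i^2$, and let $g$ be its universal point.

By Faltings' construction [1, Sect. 7], the Frobenius $g\circ(\phi\otimes\sigma)$ defines a Dieudonné crystal over $R/2R$. Its Kodaira–Spencer map is injective, and $b$ and $O_j$ are horizontal. The crystalline Dieudonné functor is an equivalence over $k[[t_1,\dots,t_{d_j}]]$ [5]. We obtain a surjection $D_j\to R/2R$, along which the form stays even. $\square$

**6.2. The upper bound and flatness.** By Lemma 4.1, each set $\Sigma$ that occurs in Proposition 4.3 contains all embeddings above $\kappa_r$. A cycle of $f_j$ embeddings contributes at most $\lfloor f_j/2\rfloor$ to $\varepsilon(\Sigma)$. This gives the upper bound for $\dim\mathcal P_k$.

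If $f_j=1$ for all $j\notin\kappa_r$, then $\dim\mathcal P_k\le d$. So $2$ and the equations of Lemma 6.1 form a regular sequence. Hence $\mathcal P$ is flat and a relative local complete intersection.

**6.3. A special point.** Changing $L$ at $2$ does not change $\mathcal P$. An even $\Lambda_j$ has a hyperbolic summand, which we may replace by the odd lattice $\langle1\rangle\perp\langle-1\rangle$ in the same plane. We can thus assume that all $\Lambda_j$ are odd. Lemmas 2.1 (d), 2.4 (b) and 4.1 then give a point of $\mathcal P(k)$ at which every $M_\tau$ is odd.

Let $\tau$ lie above $\kappa\setminus\kappa_r$. The images of $\phi$ and $\vartheta$ are even, so both operators map $M$ into $M_-$. By duality they map $M_+$ into $M$. By Lemmas 4.1 and 2.1 (b), $b(x,x)$ is integral on $M_{\tau,+}$. So they even map $M_{\tau,+}$ into $M_-$.

We may therefore replace each such $M_\tau$ by an even neighbour $M^0_\tau$ and still have a Dieudonné module. This gives a point $x_0\in\mathcal P(k)$. The line $2M_{\tau,+}/2M^0_\tau$ lies in $\mathrm{Fil}_\tau\cap\mathrm{Fil}'_\tau$, where $\mathrm{Fil}'_\tau$ denotes the image of $\phi$ modulo $2$.

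**6.4. End of the proof.** By Lemma 6.1, $x_0$ lies on an irreducible subvariety $T\subset\mathcal P_k$ of dimension at least $d$ on which all $M_\tau$ above $\kappa\setminus\kappa_r$ are even. Over the perfection of $T$, the function $b(x,x)/2$ defines a non-degenerate quadratic form on each of these $H_\tau$. Both $\mathrm{Fil}_\tau$ and $\mathrm{Fil}'_\tau$ are totally isotropic for it. Replace $T$ by a finite, purely inseparable cover over which these forms are defined.

Choose a set $\Sigma$ with $\lfloor f_j/2\rfloor$ embeddings above each $j\notin\kappa_r$ and none above $\kappa_r$, such that $\tau\in\Sigma$ implies $\tau^+\notin\Sigma$. Let $\mathcal Y\to T$ classify lines $I_\tau\subset\mathrm{Fil}_\tau\cap\mathrm{Fil}'_\tau$ for $\tau\in\Sigma$. It is non-empty by Subsection 6.3. For each $\tau$ we are intersecting two $\mathbf P^{n-1}$-bundles inside a smooth quadric bundle of relative dimension $2n-2$. Hence $\dim\mathcal Y\ge d$.

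Take a geometric generic point of $\mathcal Y$, with algebraically closed residue field $\Omega_1$. For $\tau\in\Sigma$, let $M_\tau^+$ be the inverse image of $\frac12I_\tau$ in $\frac12M_\tau$, and let $M_\tau^-$ be its dual. The condition on $I_\tau$ says that $M_\tau^-$ contains the images of $\phi$ and $\vartheta$. Dually, $\phi$ and $\vartheta$ map $M_\tau^+$ into $M$.

No two elements of $\Sigma$ are adjacent. So any choice of lines in the planes $M^+_\tau/M^-_\tau$ defines a new Dieudonné module. These planes are hyperbolic for $b(x,x)$ modulo $2$. Every line gives a self-dual lattice, which is odd unless the line is isotropic.

Choose the lines jointly generic over $\Omega_1$. The resulting point of $\mathcal P_k$ is defined over an algebraically closed field $\Omega_0$ of transcendence degree at most $\dim\mathcal P_k$. Each original $M_\tau$ is one of the two even neighbours of the new lattice, and $M^-_\tau$ is the even sublattice of the new lattice. So the point of $\mathcal Y$ and the chosen lines are all defined over $\Omega_0$. Therefore
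$$\dim\mathcal P_k\ \ge\ \mathrm{tr.deg}_k\,\Omega_1+|\Sigma|\ \ge\ d+\sum_{j\notin\kappa_r}\lfloor f_j/2\rfloor .$$
This proves the dimension formula. If the sum is positive, then $\mathcal P$ is not flat, since its generic fibre has dimension $d$. $\square$
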